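# Operator-Valued Positivstellensätze on Matrix Convex Sets and Virtually Free Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the groups over which the operator-valued convex Positivstellensatz holds. Let $G$ be a group and let $L$ be a monic linear operator pencil in free self-adjoint variables $x$. Consider the operator-valued polynomials over $\mathbb C[G]*\mathbb C\langle x\rangle$ that are positive wherever $L$ is. We prove that all of them have the form $r^*r+q^*\pi(L)q$, with $\pi$ unital and completely positive, if and only if $G$ is locally virtually free. In particular, the operator Fejér–Riesz theorem holds for exactly these groups.

The certificate obeys half-degree bounds when degree is measured in a chordal Cayley graph, and chordality is necessary. We also show that a finite symmetric subset of any group has the extension property for operator-valued positive semidefinite functions if and only if its Cayley graph is chordal. The "only if" part holds for infinite subsets too, and proves a conjecture of Bakonyi and Timotin.

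## 1. Introduction

Positive polynomials in free variables are sums of hermitian squares [Hel02, McC01]. Those that are positive on the solution set of a monic linear matrix inequality are weighted sums of squares, with optimal degree bounds [HKM12, Zal17]. Jindal, Klep and McCullough [JKM26, Theorem A] proved this convex Positivstellensatz with operator coefficients in both the polynomial and the pencil. A version for rational functions appears in [JKV26].

A parallel line of work seeks Fejér–Riesz theorems in group algebras. Operator-valued factorizations are known for free groups [McC01, BT07], for free products of copies of $\mathbb Z_2$ [KLM25], and for free products of finite abelian groups [JKM26, Theorem B]. Most recently, Jindal, Klep, Levenson and McCullough [JKLM26] obtained sharp bounds for free products of a free group with finite groups, and for the direct product of such a group with a finite group. For general virtually free groups, a scalar statement without degree bounds is known; see [NT13] and the discussion after [JKLM26, Corollary 1.2].

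This paper places both lines in one theorem and finds its exact range of validity.

### 1.1. Main results

#### 1.1.1. Polynomials, points and pencils

Let $G$ be a discrete group with identity $e$, and let $x=(x_1,\dots,x_\nu)$, $\nu\ge0$, be free variables. Let $W=G*\langle x\rangle$ be the free product of monoids. Each $w\in W$ has a unique normal form
$$w=g_0x_{j_1}g_1\cdots x_{j_k}g_k,\qquad g_i\in G .$$
The rules $g^*=g^{-1}$ and $x_j^*=x_j$ define an involution on $W$, and $\mathbb C[W]=\mathbb C[G]*\mathbb C\langle x\rangle$. A *polynomial* is a finite sum $p=\sum P_ww$ with coefficients in $B(\mathcal H,\mathcal E)$, for complex Hilbert spaces $\mathcal H,\mathcal E$. Its *support* is $\{w:P_w\ne0\}$, and $p^*=\sum P_w^*w^*$.

A *point* $(\tau,X)$ consists of a unitary representation $\tau$ of $G$ and a tuple $X$ of bounded self-adjoint operators on the same Hilbert space. Evaluation is given by $p(\tau,X)=\sum P_w\otimes w(\tau,X)$. Fix a monic pencil
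$$L=I+\sum_{j=1}^\nu A_jx_j,\qquad A_j=A_j^*\in B(\mathcal K),$$
and let $\mathscr S_L$ be the span of $I,A_1,\dots,A_\nu$. For a unital completely positive (ucp) map $\pi$ on $\mathscr S_L$, put $\pi(L)=I+\sum\pi(A_j)x_j$.

An *$L$-point* is a point with $L(X)\succeq0$. A polynomial $p\in B(\mathcal H)\otimes\mathbb C[W]$ is *$L$-positive* if $p(\tau,X)\succeq0$ at every $L$-point. For $p\in B(\mathcal H)\otimes\mathbb C[G]$ we simply say *positive*.

A group is *locally virtually free* if each of its finitely generated subgroups has a free subgroup of finite index. Finite groups are included.

**Theorem A.** *For any group $G$ and any monic pencil $L$, the following are equivalent.*

1. *$G$ is locally virtually free.*
2. *For every $\mathcal H$ and every $L$-positive $p\in B(\mathcal H)\otimes\mathbb C[W]$, there are a Hilbert space $\mathcal E$, polynomials $r,q\in B(\mathcal H,\mathcal E)\otimes\mathbb C[W]$ and a ucp map $\pi:\mathscr S_L\to B(\mathcal E)$ such that*
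$$p=r^*r+q^*\pi(L)q .$$
3. *Every positive $p\in B(\ell^2)\otimes\mathbb C[G]$ equals $r^*r$ for some polynomial $r$ over $G$.*
4. *For each finite $F\subset G$ there is a finite $F'\subset G$ such that, for all $n$, every positive $p\in M_n\otimes\mathbb C[G]$ supported in $F$ equals $r^*r$ with $r$ supported in $F'$.*

**Remark 1.1.**

(a) The positive part covers $SL_2(\mathbb Z)$, $GL_2(\mathbb Z)$, and all amalgams and HNN extensions of finite groups.

(b) The negative part covers all other groups, for example infinite surface groups and infinite finitely generated torsion groups. If $G$ is finitely generated, a counterexample to (3) can be supported on any given finite symmetric generating set containing $e$.

(c) For $\mathbb Z^2$, the failure of (3) and (4) can also be deduced from Scheiderer's theorem on degree bounds [Sch05]. Yet each positive *matrix* polynomial over $\mathbb Z^2$ is a sum of squares [DKMV26]. So the infinite dimension in (3) and the uniformity in (4) are essential. We do not classify the groups for which every positive scalar or matrix polynomial is a sum of squares.

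#### 1.1.2. Chordal Cayley graphs and degree bounds

Call $S\subset G$ *symmetric* if $e\in S=S^{-1}$. The Cayley graph $\Gamma_S$ joins distinct $g,h\in G$ when $g^{-1}h\in S$. We do not assume that $S$ generates $G$. A graph is *chordal* if it has no induced cycle of length at least four. A *clique* is a finite set of pairwise adjacent vertices. Let $\mathcal C_S$ be the set of cliques of $\Gamma_S$ that contain $e$. These are subsets of $S$.

Let $W_d$ be the set of products of at most $d$ letters from $S\cup\{x_1,\dots,x_\nu\}$. A polynomial has *degree at most $d$* if it is supported in $W_d$.

**Theorem B.** *Let $S\subset G$ be finite and symmetric, with $\Gamma_S$ chordal. A polynomial $p\in B(\mathcal H)\otimes\mathbb C[W]$ of degree at most $2d+1$ is $L$-positive if and only if*
$$p=\sum_{C\in\mathcal C_S}r_C^*r_C+q^*\pi(L)q,\qquad \operatorname{supp}r_C\subset CW_d,\quad \operatorname{supp}q\subset W_d, \tag{1.1}$$
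*for some polynomials $r_C,q$ with coefficients in $B(\mathcal H,\mathcal E)$ and some ucp map $\pi:\mathscr S_L\to B(\mathcal E)$.*

*One may take $\mathcal E=\mathcal H$ if $\mathcal H$ is infinite-dimensional, and $\mathcal E$ finite-dimensional otherwise. If $G$ is finitely generated and virtually free, it suffices to test positivity at finite-dimensional $L$-points.*

Every summand in (1.1) has degree at most $2d+1$. For $G=\{e\}$, Theorem B is [JKM26, Theorem A], with no restriction on $\mathcal H$. In a locally virtually free group, every finite set lies in some $S$ to which the theorem applies (Lemma 2.3).

The next result shows that chordality cannot be weakened. A function $\varphi:S\to B(\mathcal H)$ is *positive semidefinite* (psd) if $[\varphi(g^{-1}h)]_{g,h\in C}\succeq0$ for every clique $C$ of $\Gamma_S$. For $S=G$ this is the usual notion.

**Theorem C.** *For a finite symmetric subset $S$ of any group $G$, the following are equivalent.*

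1. *$\Gamma_S$ is chordal.*
2. *Every operator-valued psd function on $S$ extends to a psd function on $G$.*
3. *Every positive operator-valued polynomial supported in $S$ is a finite sum of squares $r^*r$, with each $r$ supported in a clique.*

*If $S$ is any symmetric set, finite or not, and $\Gamma_S$ is not chordal, then (2) and (3) already fail for matrices.*

**Remark 1.2.** Bakonyi and Timotin proved (1)$\Rightarrow$(2) for amenable $G$ and conjectured the converse [BT11, Theorem 2.1 and Conjecture 2.4 of the arXiv version]. Theorem C proves their conjecture, and removes amenability when $S$ is finite. We do not know whether (1)$\Rightarrow$(2) holds for infinite $S$ in every nonamenable group. The implication (1)$\Rightarrow$(3) does need finiteness, as $S=G=\mathbb Z^2$ shows.

We record two consequences.

**Corollary 1.3.** *Let $G_1,\dots,G_m$ be finite groups. Let $G$ be either their free product amalgamated over a common subgroup, or their free product with a free group of finite rank. Let extent mean word length with respect to $\bigcup G_i$, together with the free generators and their inverses in the second case. Then every positive operator-valued polynomial of extent at most $n\ge1$ equals $r^*r$, with $r$ of extent at most $\lceil n/2\rceil$.*

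This bound is optimal, since extent is subadditive. The bound in [JKM26, Theorem B] is $\lfloor n/2\rfloor+1$. The case without amalgamation is [JKLM26, Corollary 1.2].

Following [KLTS26], up to inversion, say that a finite nonempty $\Sigma\subset G$ has the *complete Fejér–Riesz property* if every positive matrix polynomial supported in $\Sigma^{-1}\Sigma$ is a finite sum of squares $r^*r$ with $\operatorname{supp}r\subset\Sigma$.

**Corollary 1.4.** *The set $\Sigma$ has the complete Fejér–Riesz property if and only if $\Gamma_{\Sigma^{-1}\Sigma}$ is chordal and each of its cliques lies in a left translate of $\Sigma$.*

### 1.2. What's new

(1) The positive results rest on an invariance principle. On a locally finite chordal graph, the maximum determinant completions of [GJSW84] stabilize along a suitable family of finite sets. Their limit is canonical, so it is invariant under any group of symmetries. This replaces the averaging in [BT11] and the free product constructions in [JKM26, JKLM26]. Canonical "central" extensions on free groups were studied in [BT07]. For a related graph-theoretic result, see the canonical tree-decompositions of [JK25].

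(2) The negative results start from a cycle with one negative sign, the familiar obstruction to psd matrix completion. We give each vertex of the cycle its own matrix coordinate, so that translates of the cycle do not interfere. Manning's bottleneck criterion [Man05] then supplies such obstructions at every scale, unless the group is virtually free.

(3) The remaining tools are borrowed. Passing from a truncated moment problem to a factorization through Arveson's theorem goes back to [McC01], and is also used in [BT07, JKLM26]. Compressing the multiplication operators is the method of [HKM12]. The use of symmetrized creation operators follows [JKM26]. The factors in [JKLM26] may also be finite-dimensional $C^*$-algebras, which we do not consider.

### 1.3. Reader's guide

Section 2 collects preliminaries. Section 3 constructs invariant completions, and Section 4 uses them to solve a truncated moment problem. Theorem B is proved in Sections 5 and 6. Section 7 builds the counterexamples. Section 8 proves Theorems A and C and the corollaries.

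## 2. Preliminaries

### 2.1. Completely positive maps

We write $M_Y$ for the matrices indexed by a finite set $Y$, with matrix units $E_{uv}$. The following are standard forms of the theorems of Arveson and Stinespring [Pau02].

**Theorem 2.1.** (a) *Let $\mathcal T$ be a self-adjoint subspace of a unital $C^*$-algebra $\mathfrak B$ that contains an invertible positive element $D$. Then every completely positive (cp) map $\mathcal T\to B(\mathcal H)$ has a cp extension to $\mathfrak B$.*

(b) *If $\mathfrak A$ is a unital $C^*$-algebra, then every cp map $M_Y\otimes\mathfrak A\to B(\mathcal H)$ has the form $E_{uv}\otimes a\mapsto Q_u^*\pi(a)Q_v$. Here $\pi$ is a unital $*$-representation of $\mathfrak A$ on some $\mathcal E$, and $Q_u\in B(\mathcal H,\mathcal E)$.*

For (a), apply Arveson's theorem to the operator system $D^{-1/2}\mathcal TD^{-1/2}$. For (b), note that each unital representation of $M_Y\otimes\mathfrak A$ is equivalent to some $\mathrm{id}\otimes\pi$.

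### 2.2. Chordal graphs

A finite graph is chordal if and only if it is the intersection graph of a family of subtrees of a tree [Gav74]. We also use the Helly property: finitely many pairwise intersecting subtrees of a tree have a common vertex.

Two vertex sets *touch* if they intersect or are joined by an edge. The first assertion of the next lemma is due to Duchet [Duc84].

**Lemma 2.2.** *Let $U_1,\dots,U_k$ be finite, nonempty, connected vertex sets in a chordal graph. Then the graph on $\{1,\dots,k\}$ that joins $i\neq j$ when $U_i$ and $U_j$ touch is chordal. If all pairs touch, then some clique meets every $U_i$.*

*Proof.* Represent the induced graph on $\bigcup U_i$ by subtrees $T_g$ of a tree. As $U_i$ is connected, $T^i=\bigcup_{g\in U_i}T_g$ is a subtree. The sets $U_i,U_j$ touch exactly when $T^i\cap T^j\ne\emptyset$, which gives the first claim. If all pairs touch, choose $t\in\bigcap T^i$. Then $\{g:t\in T_g\}$ is the required clique. $\square$

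**Lemma 2.3.** (a) *Let $G$ act on a locally finite tree with finite vertex stabilizers, and let $o$ be a vertex. For $n\ge0$, the set $S=\{g:\operatorname{dist}(o,go)\le2n\}$ is finite and symmetric, and $\Gamma_S$ is chordal. Each clique lies in $\{g:\operatorname{dist}(t,go)\le n\}$ for some vertex $t$.*

(b) *In a locally virtually free group, every finite set lies in a finite symmetric set $S$ with $\Gamma_S$ chordal.*

*Proof.* In (a), $\Gamma_S$ is the intersection graph of the balls of radius $n$ about the vertices $go$. Apply the two facts above.

For (b), the finite set generates a virtually free subgroup $G'$. By [KPS73] and Bass–Serre theory, $G'$ acts on a locally finite tree with finite stabilizers. Apply (a) to $G'$ with $n$ large. The graph $\Gamma_S$ on $G$ is a disjoint union of copies of the graph on $G'$. $\square$

### 2.3. A separating point

**Lemma 2.4.** *There are a point $(\tau^0,X^0)$ with $L(X^0)\succeq\frac12I$ and a vector $\Omega$ such that the vectors $w(\tau^0,X^0)\Omega$, $w\in W$, are linearly independent.*

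*Proof.* On $\ell^2(W)$ define unitaries $\tau^0(g)\delta_w=\delta_{gw}$ and isometries $Z_j\delta_w=\delta_{x_jw}$. Let $X^0_j=t(Z_j+Z_j^*)$, with $t>0$ so small that $L(X^0)\succeq\frac12I$. Put $\Omega=\delta_e$. If $w$ contains $k$ variable letters, then $w(\tau^0,X^0)\Omega$ is $t^k\delta_w$ plus a combination of vectors $\delta_v$ in which $v$ has fewer variable letters. Independence follows. $\square$

## 3. Invariant completions

Let $\Lambda$ be a graph. A *partial kernel* on $\Lambda$ assigns a matrix $k(u,v)=k(v,u)^*\in M_n$ to each pair of equal or adjacent vertices. It is *partially positive definite* if $[k(u,v)]_{u,v\in C}$ is positive definite for every clique $C$.

We use the following theorem of Grone, Johnson, Sá and Wolkowicz [GJSW84].

> *On a finite chordal graph, a partially positive definite kernel has exactly one positive definite completion whose inverse vanishes at all pairs of distinct nonadjacent vertices.*

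They state this for $n=1$. The general case follows by replacing each vertex with $n$ mutually adjacent copies, which preserves chordality.

**Theorem 3.1.** *Let $k$ be a partially positive definite kernel on a locally finite chordal graph $\Lambda$. Then $k$ extends to a psd kernel $\tilde k$, defined on all pairs of vertices, that is invariant under every automorphism of $\Lambda$ preserving $k$.*

*Proof.* For a finite vertex set $Y$, let $k_Y$ be the distinguished completion on the induced graph on $Y$. Call a finite set $Y$ *full* if, for every component $D$ of $\Lambda\setminus Y$, the vertices of $Y$ with a neighbor in $D$ form a clique.

*Step 1: every finite set lies in a full set.* It suffices to work in one component of $\Lambda$. Enlarge the given set to a finite connected set $U$. Let $Y$ consist of $U$ and all its neighbors, which is a finite set.

Suppose that distinct nonadjacent vertices $y,y'\in Y$ both have neighbors in a component $D$ of $\Lambda\setminus Y$. There is no edge between $U$ and $D$. Hence $y,y'\notin U$, and both have neighbors in $U$. Take a shortest path from $y$ to $y'$ with interior in $U$, and a shortest one with interior in $D$. Together they form an induced cycle of length at least four, a contradiction. So $Y$ is full.

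*Step 2: if $Y$ is full and $Z\supset Y$ is finite, then $k_Z|_Y=k_Y$.* Put $B=k_Z^{-1}$ and $Y'=Z\setminus Y$. The Schur complement formula gives
$$(k_Z|_Y)^{-1}=B_{YY}-B_{YY'}(B_{Y'Y'})^{-1}B_{Y'Y}.$$
The matrix $B$ vanishes at distinct nonadjacent pairs. So $B_{Y'Y'}$, and hence its inverse, is block diagonal for the partition of $Y'$ by the components of $\Lambda\setminus Y$. The $(u,v)$ entry of the subtracted term can therefore be nonzero only if $u$ and $v$ have neighbors in a common component. By fullness, they are then equal or adjacent.

Thus $k_Z|_Y$ is a positive definite completion whose inverse has the required zeros. By uniqueness it equals $k_Y$.

*Step 3: the limit.* Define $\tilde k(u,v)=k_Y(u,v)$, where $Y$ is any full set containing $u$ and $v$. Step 2, with $Z$ the union of two such sets, shows that this is well defined. By Step 1, $\tilde k$ is positive definite on every finite set, and it extends $k$.

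An automorphism $\alpha$ preserving $k$ carries full sets to full sets. By uniqueness, $k_{\alpha Y}(\alpha u,\alpha v)=k_Y(u,v)$. Hence $\tilde k$ is invariant. $\square$

## 4. GNS construction

In Sections 4 and 5, $S$ is finite and symmetric, $\Gamma_S$ is chordal, and $d\ge0$. For $\varphi:W_{2d+1}\to M_n$, define
$$H_C(\varphi)=\big[\varphi(u^*v)\big]_{u,v\in CW_d}\qquad(C\in\mathcal C_S),$$
$$H_L(\varphi)=\Big[I\otimes\varphi(u^*v)+\sum_jA_j\otimes\varphi(u^*x_jv)\Big]_{u,v\in W_d}.$$
All the words that occur lie in $W_{2d+1}$, since $C^{-1}C\subset S$. Put $\varphi^*(w)=\varphi(w^*)^*$, and call $\varphi$ *hermitian* if $\varphi^*=\varphi$.

**Theorem 4.1.** *Suppose $\varphi$ is hermitian, every $H_C(\varphi)$ is positive definite, and $H_L(\varphi)\succeq0$. Then there are an $L$-point $(\tau,X)$ on a Hilbert space $\mathcal F$ and an operator $V:\mathbb C^n\to\mathcal F$ such that*
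$$\varphi(w)=V^*w(\tau,X)V\qquad(w\in W_{2d+1}).$$

The proof occupies the next four subsections.

### 4.1. A chordal graph of words

Let $\Lambda$ be the graph with vertex set $GW_d\subset W$ in which distinct $u,v$ are adjacent when $u^*v\in W_{2d+1}$. Since $(gu)^*(gv)=u^*v$, the group $G$ acts on $\Lambda$ by left multiplication.

**Lemma 4.2.** *The graph $\Lambda$ is locally finite and chordal. Each of its cliques lies in $gCW_d$ for some $g\in G$ and $C\in\mathcal C_S$.*

*Proof.* Let $|w|\in\mathbb N\cup\{\infty\}$ be the least $k$ with $w\in W_k$. For a word in normal form, $|g_0x_{j_1}\cdots x_{j_k}g_k|=k+\sum|g_i|$.

Each vertex is uniquely $u=gt$, where $g\in G$, $|t|\le d$, and the normal form of $t$ has $g_0=e$. If $v=ht'$ is a second vertex written this way, then
$$|u^*v|=|t|+|g^{-1}h|+|t'| .$$
This proves local finiteness.

Let $U_u$ be the ball in $\Gamma_S$ with center $g$ and radius $d-|t|$. Then $U_u$ and $U_v$ touch exactly when $|g^{-1}h|\le 2d+1-|t|-|t'|$, that is, when $u^*v\in W_{2d+1}$. By Lemma 2.2, $\Lambda$ is chordal.

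Given a clique of $\Lambda$, the same lemma gives a clique $C'$ of $\Gamma_S$ that meets all the corresponding balls. If $c\in C'\cap U_u$, then $u=c\cdot(c^{-1}g)t\in C'W_d$. Finally, $C'$ is a translate of a member of $\mathcal C_S$. $\square$

### 4.2. The representation $\tau$

Define a $G$-invariant partial kernel on $\Lambda$ by $k(u,v)=\varphi(u^*v)$. By Lemma 4.2, its matrix on any clique is a principal submatrix of some $H_C(\varphi)$. So Theorem 3.1 gives a $G$-invariant psd extension $\tilde k$.

The Kolmogorov decomposition of $\tilde k$ provides a Hilbert space $\mathcal F$ and operators $\Phi(u):\mathbb C^n\to\mathcal F$, $u\in GW_d$, whose ranges span a dense subspace and which satisfy $\Phi(u)^*\Phi(v)=\tilde k(u,v)$. By invariance there is a unitary representation $\tau$ of $G$ on $\mathcal F$ with $\tau(g)\Phi(u)=\Phi(gu)$. Moreover,
$$\Phi(u)^*\Phi(v)=\varphi(u^*v)\qquad\text{whenever }u^*v\in W_{2d+1}. \tag{4.1}$$

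### 4.3. The tuple $X$

Let $\mathcal F_0$ be the span of the ranges of $\Phi(u)$, $u\in W_d$. The row operator $[\Phi(u)]_{u\in W_d}$ has the positive definite Gram matrix $H_{\{e\}}(\varphi)$. It is therefore a bijection onto the finite-dimensional space $\mathcal F_0$.

Hence there are unique self-adjoint operators $X_j$ on $\mathcal F$ that vanish on $\mathcal F_0^\perp$ and satisfy
$$\Phi(u)^*X_j\Phi(v)=\varphi(u^*x_jv)\qquad(u,v\in W_d). \tag{4.2}$$
The subspace $\mathcal K\otimes\mathcal F_0$ reduces $L(X)$. On this subspace $L(X)$ is congruent to $H_L(\varphi)$, and on its complement $L(X)$ is the identity. Thus $L(X)\succeq0$.

### 4.4. Evaluation

Put $V=\Phi(e)$. If $d\ge1$ and $v\in W_{d-1}$, then $X_j\Phi(v)$ and $\Phi(x_jv)$ both have range in $\mathcal F_0$. By (4.1) and (4.2), they agree after left multiplication by $\Phi(u)^*$, for every $u\in W_d$. So they are equal. Induction on length now gives
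$$v(\tau,X)V=\Phi(v)\qquad(v\in W_d).$$

Every $w\in W_{2d+1}$ can be written as $u^*av$, with $u,v\in W_d$ and $a\in S\cup\{x_1,\dots,x_\nu\}$. Then
$$V^*w(\tau,X)V=\Phi(u)^*a(\tau,X)\Phi(v).$$
If $a=x_j$, this is $\varphi(w)$ by (4.2). If $a\in S$, it is $\Phi(u)^*\Phi(av)=\varphi(w)$ by (4.1). This proves Theorem 4.1. $\square$

## 5. Proof of Theorem B

If $L(X)\succeq0$, then $\pi(L)(X)=(\pi\otimes\mathrm{id})(L(X))\succeq0$. So every polynomial of the form (1.1) is $L$-positive. Conversely, let $p=\sum_{w\in W_{2d+1}}P_ww$ be $L$-positive.

*Step 1: an operator system.* Let $\mathcal V$ be the space of functions $W_{2d+1}\to\mathbb C$. Define the linear map
$$\Theta:\mathcal V\to\mathfrak B=\bigoplus_{C\in\mathcal C_S}M_{CW_d}\ \oplus\ \big(M_{W_d}\otimes B(\mathcal K)\big),\qquad \Theta(\varphi)=\bigoplus_CH_C(\varphi)\oplus H_L(\varphi).$$
It satisfies $\Theta(\varphi^*)=\Theta(\varphi)^*$, so its range $\mathcal T$ is self-adjoint. Its $n$th amplification is given by the same formula on $M_n$-valued functions, up to the canonical shuffle.

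With the notation of Lemma 2.4, let $\varphi_0(w)=\langle w(\tau^0,X^0)\Omega,\Omega\rangle$. Each $H_C(\varphi_0)$ is the Gram matrix of linearly independent vectors, and $H_L(\varphi_0)\succeq\frac12H_{\{e\}}(\varphi_0)\otimes I$. Thus $\Theta(\varphi_0)$ is positive and invertible.

*Step 2: a completely positive map.* We claim that for hermitian $\varphi:W_{2d+1}\to M_n$,
$$\Theta(\varphi)\succeq0\quad\Longrightarrow\quad\sum_wP_w\otimes\varphi(w)\succeq0. \tag{5.1}$$
Indeed, Theorem 4.1 applies to $\varphi_\varepsilon=\varphi+\varepsilon\varphi_0I_n$ for each $\varepsilon>0$. It gives
$$\sum_wP_w\otimes\varphi_\varepsilon(w)=(I\otimes V)^*p(\tau,X)(I\otimes V)\succeq0 .$$
Letting $\varepsilon\to0$ proves (5.1).

The kernel of $\Theta$ is spanned by its hermitian elements. Applying (5.1) to $\pm\varphi$ for such elements shows that
$$\Psi:\mathcal T\to B(\mathcal H),\qquad\Psi(\Theta(\varphi))=\sum_w\varphi(w)P_w,$$
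is well defined. A positive element of $M_n(\mathcal T)$ equals $\Theta(\varphi)$ for some $M_n$-valued $\varphi$, and we may replace $\varphi$ by $(\varphi+\varphi^*)/2$. Hence (5.1) shows that $\Psi$ is cp.

*Step 3: the certificate.* Extend $\Psi$ to $\mathfrak B$ by Theorem 2.1(a), and apply Theorem 2.1(b) to each direct summand. We obtain operators $R_{C,u}$ and $Q_u$, and a unital representation $\pi$ of $B(\mathcal K)$, such that for all $\varphi\in\mathcal V$,
$$\sum_w\varphi(w)P_w=\sum_C\sum_{u,v\in CW_d}\varphi(u^*v)R_{C,u}^*R_{C,v}+\sum_{u,v\in W_d}Q_u^*\Big(\varphi(u^*v)I+\sum_j\varphi(u^*x_jv)\pi(A_j)\Big)Q_v .$$
Put $r_C=\sum R_{C,u}u$ and $q=\sum Q_uu$. Taking for $\varphi$ the indicator function of each word in turn gives (1.1).

*Step 4: the space $\mathcal E$.* Replace the target space of each $r_C$, and of $q$, by the closed span of the ranges of its finitely many coefficients. Compress $\pi$ accordingly. If $\mathcal H$ is finite-dimensional, these spaces embed isometrically in one finite-dimensional space $\mathcal E$. Otherwise they embed isometrically in $\mathcal E=\mathcal H$. On the complement of the target space of $q$, define $\pi$ to be a state times the identity. Then $\pi$ is ucp and (1.1) still holds.

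It remains to prove the last sentence of Theorem B, which is Proposition 6.2 below. $\square$

## 6. The finite-dimensional setting

The next lemma combines Choi's argument for free groups [Cho80] with induction of representations.

**Lemma 6.1.** *Let $G$ be finitely generated and virtually free, and let $\tau$ be a unitary representation on $\mathcal F$. Let $Y\subset G$ be finite and let $\mathcal F_1\subset\mathcal F$ be finite-dimensional. Then there are a finite-dimensional unitary representation $\tau'$ and an isometry $J$ from $\mathcal F_1$ into its space such that*
$$\tau'(g)J\xi=J\tau(g)\xi\qquad\text{whenever }g\in Y\text{ and }\xi,\tau(g)\xi\in\mathcal F_1.$$

*Proof.* Let $G'$ be a free subgroup of finite index, with a fixed basis, and let $T$ be a left transversal. For $g\in G$ and $t\in T$, write $gt=t'f(g,t)$ with $t'\in T$ and $f(g,t)\in G'$.

Let $\mathcal F_2$ be the span of the spaces $\tau(f)\tau(t)^{-1}\mathcal F_1$, where $t\in T$ and $f$ runs over all suffixes of the reduced words $f(g,t)$, $g\in Y$, and the empty word. This space is finite-dimensional. For each basis element $a$ of $G'$, extend the restriction of $\tau(a)$ to $\mathcal F_2\cap\tau(a)^{-1}\mathcal F_2$ to a unitary $\sigma(a)$ on $\mathcal F_2$. This defines a representation $\sigma$ of $G'$. For $g\in Y$ and $\xi\in\mathcal F_1$, it satisfies
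$$\sigma(f(g,t))\tau(t)^{-1}\xi=\tau(f(g,t))\tau(t)^{-1}\xi=\tau(t')^{-1}\tau(g)\xi .$$

Let $\tau'$ be the induced representation on $\ell^2(T)\otimes\mathcal F_2$, given by $\tau'(g)(\delta_t\otimes\eta)=\delta_{t'}\otimes\sigma(f(g,t))\eta$. Put $J\xi=|T|^{-1/2}\sum_t\delta_t\otimes\tau(t)^{-1}\xi$. Since $t\mapsto t'$ permutes $T$, the conclusion follows. $\square$

**Proposition 6.2.** *Let $G$ be finitely generated and virtually free. If $p$ is psd at all finite-dimensional $L$-points, then $p$ is $L$-positive.*

*Proof.* Let $(\tau,X)$ be an $L$-point on $\mathcal F$, and let $\zeta=\sum h_i\otimes\xi_i$ be a finite sum in $\mathcal H\otimes\mathcal F$. Let $Y$ be the set of group elements in the normal forms of the words of $p$. Let $\mathcal F_1$ be spanned by the vectors $v(\tau,X)\xi_i$, where $v$ runs over the suffixes of these normal forms and the empty word.

Take $\tau'$ and $J$ from Lemma 6.1, and put $X_j'=JP_{\mathcal F_1}X_jJ^*$. Then $L(X')$ is the direct sum of a compression of $L(X)$ and an identity. So $(\tau',X')$ is a finite-dimensional $L$-point.

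Applying one letter at a time gives $w(\tau',X')J\xi_i=Jw(\tau,X)\xi_i$ for $w\in\operatorname{supp}p$. Therefore
$$\langle p(\tau,X)\zeta,\zeta\rangle=\langle p(\tau',X')(I\otimes J)\zeta,(I\otimes J)\zeta\rangle\ge0 .$$
Such vectors $\zeta$ are dense, so $p(\tau,X)\succeq0$. $\square$

## 7. Obstructions from cycles

In this section all polynomials are over $G$.

### 7.1. A separating functional

Fix $y_0,\dots,y_N\in G$, not necessarily distinct, and a real symmetric matrix $\omega=[\omega_{ij}]_{i,j=0}^N$. Let $\epsilon_0,\dots,\epsilon_N$ be the standard basis of $\mathbb C^{N+1}$. Define row-valued polynomials $b_i=\epsilon_i^*y_i$, and a linear functional on $M_{N+1}\otimes\mathbb C[G]$ by
$$\lambda\Big(\sum_gP_gg\Big)=\sum_{i,j}\omega_{ij}\,\epsilon_i^*P_{y_i^{-1}y_j}\epsilon_j .$$
Call a finite set $F\subset G$ *admissible* if, for every $z\in G$, the principal submatrix of $\omega$ indexed by $\{i:zy_i\in F\}$ is psd.

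**Lemma 7.1.** *We have $\lambda(b_i^*b_j)=\omega_{ij}$. If $r=\sum R_gg$ has coefficients in $B(\mathbb C^{N+1},\mathcal E)$ and is supported in an admissible set, then $\lambda(r^*r)\ge0$.*

*Proof.* The first claim follows from $b_i^*b_j=\epsilon_i\epsilon_j^*\,y_i^{-1}y_j$. The coefficient of $y_i^{-1}y_j$ in $r^*r$ is $\sum_zR_{zy_i}^*R_{zy_j}$. Hence
$$\lambda(r^*r)=\sum_{z\in G}\ \sum_{i,j}\omega_{ij}\langle R_{zy_j}\epsilon_j,R_{zy_i}\epsilon_i\rangle . \tag{7.1}$$
For each $z$, only indices with $zy_i\in\operatorname{supp}r$ contribute. So each inner sum is nonnegative. $\square$

Let $S$ be symmetric. We call $(y,\omega)$ a *twisted cycle* in $\Gamma_S$ if $y_0,y_1,\dots,y_N,y_0$ is a closed walk in $\Gamma_S$ and
$$\omega_{ii}=1,\qquad\omega_{i-1,i}=1\quad(1\le i\le N),\qquad\omega_{0N}=-1 .$$

**Lemma 7.2.** *For a twisted cycle, the polynomial*
$$p_y=N\sum_{i=1}^N(b_i-b_{i-1})^*(b_i-b_{i-1})-(b_N-b_0)^*(b_N-b_0)$$
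*is positive and supported in $S$. It is not a sum of squares of polynomials supported in admissible sets.*

*Proof.* The support is as claimed because consecutive vertices of the closed walk are adjacent. Positivity follows from the Cauchy–Schwarz inequality applied to $b_N-b_0=\sum_i(b_i-b_{i-1})$. By Lemma 7.1, $\lambda((b_i-b_j)^*(b_i-b_j))=2-2\omega_{ij}$. Hence $\lambda(p_y)=-4$, whereas $\lambda$ is nonnegative on the sums of squares in question. $\square$

### 7.2. Cayley graphs that are not chordal

**Proposition 7.3.** *Let $S$ be any symmetric set with $\Gamma_S$ not chordal. Then some positive matrix polynomial supported in $S$ is not a sum of squares of polynomials supported in cliques. Also, some matrix-valued psd function on $S$ has no psd extension to $G$.*

*Proof.* Let $y_0,\dots,y_N$, with $N\ge3$, be an induced cycle. Put $\omega_{0N}=\omega_{N0}=-1$, and let all other entries of $\omega$ be $1$. A clique meets each translate of the cycle in at most two vertices. Every principal submatrix of $\omega$ of size at most two is psd. So cliques are admissible, and Lemma 7.2 gives the first claim.

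For the second claim, define
$$\varphi(s)=\sum_{i,j\,:\ y_i^{-1}y_j=s}\omega_{ij}\,\epsilon_i\epsilon_j^*\qquad(s\in S).$$
Let $C$ be a clique and let $\xi_g\in\mathbb C^{N+1}$ for $g\in C$. Substituting $g=zy_i$, as in (7.1), gives
$$\sum_{g,h\in C}\langle\varphi(g^{-1}h)\xi_h,\xi_g\rangle=\sum_{z\in G}\ \sum_{i,j\,:\ zy_i,zy_j\in C}\omega_{ij}\,\xi_{zy_j}(j)\,\overline{\xi_{zy_i}(i)}\ \ge0 .$$
So $\varphi$ is psd on $S$.

A psd extension would have the form $V^*\tau(\cdot)V$ for a unitary representation $\tau$. The vectors $\eta_i=\tau(y_i)V\epsilon_i$ would then satisfy $\langle\eta_j,\eta_i\rangle=\omega_{ij}$ whenever $y_i^{-1}y_j\in S$. They would be unit vectors with $\eta_0=\eta_1=\dots=\eta_N=-\eta_0$, which is impossible. $\square$

### 7.3. Groups that are not virtually free

We use two results from geometric group theory.

* A finitely generated group whose Cayley graph is quasi-isometric to a tree is virtually free; see [Ant11].
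* A geodesic space is quasi-isometric to a tree if there is $\Delta>0$ such that any two points have a midpoint $m_0$ with the following property: every path between the two points passes within distance less than $\Delta$ of $m_0$ [Man05, Theorem 4.6].

**Proposition 7.4.** *Let $S\subset G$ be a finite symmetric set that generates a subgroup $G'$ which is not virtually free. For each integer $R\ge1$ there is a positive matrix polynomial $p_R$, supported in $S$, with the following property. If $p_R=r^*r$ and $F=\operatorname{supp}r$, then $F^{-1}F\cap G'$ contains an element of $S$-length greater than $R$.*

*Proof.* We work in the Cayley graph of $G'$, with edges of length one.

*Step 1: a detour.* By the two results above, with $\Delta=2R+3$, there are a geodesic with midpoint $m_0$ and a path with the same endpoints that stays at distance at least $\Delta$ from $m_0$.

Trim the geodesic to its first and last vertices, $a$ and $a'$, and call the result $\gamma$. Choose a vertex $m$ of $\gamma$ within $\frac12$ of $m_0$. Extend the path by the two trimmed segments, each of length less than one. The extended path contains an edge path $\gamma'$ from $a$ to $a'$. Every vertex of $\gamma'$, including $a$ and $a'$, has distance at least $\Delta-\frac32>2R$ from $m$.

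*Step 2: a twisted cycle.* Let $y_0$ be the vertex following $m$ on $\gamma$. Walk along $\gamma$ from $y_0$ to $a'$, then back along $\gamma'$ to $a$, and then along $\gamma$ to $y_N=m$. Let $I_+$ be the set of indices of the first leg and $I_-$ that of the last leg, endpoints included.

Put $\omega_{ij}=-1$ if one of $i,j$ lies in $I_+$, the other lies in $I_-$, and $\operatorname{dist}(y_i,y_j)\le R$. Put $\omega_{ij}=1$ otherwise. If $\omega_{ij}=-1$, then $m$ lies between $y_i$ and $y_j$ on the geodesic $\gamma$, so both points are within $R$ of $m$.

Clearly $\omega_{ii}=1$ and $\omega_{0N}=-1$. If $i-1\in I_+$ and $i\in I_-$, then $y_{i-1}=a'$, which is farther than $R$ from $m$. Hence $\omega_{i-1,i}=1$ for all $i$, and $(y,\omega)$ is a twisted cycle.

*Step 3: admissibility.* Let $I$ be a set of indices such that $\{y_i:i\in I\}$ has diameter at most $R$. If $\omega$ has no entry $-1$ on $I\times I$, it is the all-ones matrix there.

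Otherwise every $y_i$, $i\in I$, is within $2R$ of $m$. None of these points lies on $\gamma'$, so $I\subset I_+\cup I_-$. Then $\omega_{ij}=\sigma_i\sigma_j$ on $I\times I$, where $\sigma=\pm1$ on $I_\pm$. In both cases the submatrix is psd.

Now let $F\subset G$ be finite, and suppose every element of $F^{-1}F\cap G'$ has length at most $R$. If $zy_i,zy_j\in F$, then $y_i^{-1}y_j\in F^{-1}F\cap G'$, so $\operatorname{dist}(y_i,y_j)\le R$. Thus $F$ is admissible. By Lemma 7.2, $p_R=p_y$ has the required property. $\square$

## 8. Proofs of Theorems A and C

We use repeatedly that a finite sum of squares $\sum r_i^*r_i$ is the single square $r^*r$, where $r$ is the column with entries $r_i$.

**Proof of Theorem A.** (1)$\Rightarrow$(2). By Lemma 2.3(b), the finitely many group elements occurring in $p$ lie in a finite symmetric set $S$ with $\Gamma_S$ chordal. Then $p$ has finite degree, and Theorem B applies. Stack the $r_C$ into one column and enlarge the target spaces as in Step 4 of Section 5.

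(1)$\Rightarrow$(4). Choose such a set $S$ containing $F$, and apply Theorem B with $\nu=d=0$. Every member of $\mathcal C_S$ lies in $S$, so $F'=S$ works.

(2)$\Rightarrow$(3). A positive $p\in B(\ell^2)\otimes\mathbb C[G]$ is $L$-positive. Apply the $*$-homomorphism $x_j\mapsto0$ to its certificate. This sends $\pi(L)$ to $I$ and expresses $p$ as a sum of two squares over $G$.

Finally, suppose that (1) fails. Then some finite symmetric set $S$ generates a subgroup that is not virtually free. Let $p_R$ be as in Proposition 7.4. No finite set $F'$ can support a factor of every $p_R$, so (4) fails for $F=S$.

Choose $c_R>0$ so that all coefficients of $c_Rp_R$ have norm at most one, and put
$$p=\bigoplus_{R\ge1}c_Rp_R\in B(\ell^2)\otimes\mathbb C[G].$$
This polynomial is positive and supported in $S$. Suppose $p=r^*r$. Restricting the coefficients of $r$ to the $R$th summand and rescaling gives a factor of $p_R$ supported in the finite set $\operatorname{supp}r$. For large $R$ this contradicts Proposition 7.4. So (3) fails. $\square$

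**Proof of Theorem C.** Proposition 7.3 proves the last assertion, and hence (2)$\Rightarrow$(1) and (3)$\Rightarrow$(1). The implication (1)$\Rightarrow$(3) is Theorem B with $\nu=d=0$.

For (1)$\Rightarrow$(2), let $\varphi:S\to B(\mathcal H)$ be psd. Let $P$ be a finite-rank projection and let $0<\varepsilon\le1$. The kernel
$$k(g,h)=P\varphi(g^{-1}h)P+\varepsilon\delta_{g,h}P,$$
with values in $B(P\mathcal H)$, is $G$-invariant and partially positive definite on $\Gamma_S$. By Theorem 3.1 it extends to a $G$-invariant psd kernel. This kernel has the form $\varphi_{P,\varepsilon}(g^{-1}h)$ for a psd function $\varphi_{P,\varepsilon}$ on $G$, which is bounded by $\|\varphi(e)\|+1$.

Regard these functions as $B(\mathcal H)$-valued. Any pointwise weak operator cluster point, as $P\uparrow I$ and $\varepsilon\downarrow0$, is a psd extension of $\varphi$. $\square$

**Proof of Corollary 1.3.** For an amalgam over $G_0$, use the Bass–Serre tree in which $gG_0$ is joined to each $gG_i$, with base vertex $o=G_0$. For a free product with a free group, take $G_0=\{e\}$ in the same construction. In addition, join $g$ to $ga$ by a path of length two for each free generator $a$.

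In both cases $G$ acts with finite stabilizers on a locally finite tree, and the orbit $Go$ is one class of its bipartition. For $k\ge1$, an element $g$ has extent at most $k$ exactly when $\operatorname{dist}(o,go)\le2k$.

By Lemma 2.3(a) and Theorem C, the given polynomial is a sum of squares $r^*r$, with each $r$ supported in a set $\{g:\operatorname{dist}(t,go)\le n\}$. Left translation of $r$ does not change $r^*r$, so we may assume $\operatorname{dist}(t,o)\le1$. For $g\in\operatorname{supp}r$, the even number $\operatorname{dist}(o,go)$ is then at most $n+1$, and hence at most $2\lceil n/2\rceil$. $\square$

**Proof of Corollary 1.4.** Sufficiency follows from Theorem C after translating each factor into $\Sigma$.

For necessity, $\Sigma$ is a clique, so Proposition 7.3 forces chordality. Suppose that a clique $\{y_0,\dots,y_N\}$ lies in no left translate of $\Sigma$. Put $\omega_{ij}=N\delta_{ij}-1$. Every proper principal submatrix of $\omega$ is psd, so $\Sigma$ is admissible.

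The polynomial $p=(\sum b_i)^*(\sum b_i)$ is positive and supported in $\Sigma^{-1}\Sigma$, but
$$\lambda(p)=\sum_{i,j}\omega_{ij}=-(N+1)<0 .$$
By Lemma 7.1, $p$ is not a sum of squares of polynomials supported in $\Sigma$. $\square$
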